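\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\supp}{supp}
\newcommand{\peb}{\mathrm{Peb}}
\newcommand{\Black}{\mathsf{Black}}

\title{Black Pebbling and Monomial Calculus: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaser and Tor\'an proved that a Monomial Calculus refutation of the pebbling
formula $\peb(G)$ with degree $s$ and size $t$ yields a black pebbling of $G$
with space $s$ and time $t+s$, and that a black pebbling with space $s$ and
time $t$ yields a refutation with degree $s$ and size $ts$. We give a short,
self-contained proof of this correspondence. The harder direction, from
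refutations to pebblings, was obtained through a normal form for refutations of
Horn formulas. We replace the normal form by a single linear functional, which
is checked once against each rule of the calculus. The argument works over every
field and improves the time bound from $t+s$ to $t$.
\end{abstract}

\section{Introduction}

Pebble games model the time and the memory needed to evaluate a directed acyclic
graph (DAG). In the black game \cite{PH70} a vertex can receive a pebble once its
predecessors carry pebbles, and pebbles can be discarded freely. In the
reversible game a removal is subject to the same condition as a placement. These
games enter proof complexity through the pebbling formulas $\peb(G)$
\cite{BW01}, whose refutations often inherit the pebbling bounds of the graph
$G$. A survey can be found in \cite{Nor13}.

Here we are concerned with algebraic refutations, whose main measures are degree
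and size. Monomial Calculus (MC) was introduced by Berkholz and Grohe
\cite{BG15} in their work on graph isomorphism. It is stronger than
Nullstellensatz (NS) \cite{BIKPP94} because derived monomials may be multiplied
by variables, and weaker than Polynomial Calculus \cite{CEI96}, where any derived
polynomial may be multiplied.

The black pebbling price was shown to give a lower bound on the NS degree of
$\peb(G)$ in \cite{BCIP02}. This degree was later identified with the reversible
pebbling price \cite{dRMNPRV20}, and the identification was extended to size and
time in \cite{dRMNR21}. Jaser and Tor\'an \cite{JT26} established the analogous
correspondence between MC and the black game, and derived degree separations and
size-degree tradeoffs from it. To extract a pebbling, they first prove that every
MC refutation of a Horn formula can be rearranged into an \emph{input} refutation
of no greater size or degree. This takes an induction on the number of
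multiplications, a path argument in a graph of monomials for each linear part of
the proof, and a size count for the reassembled pieces. The input refutation is
then read as a white pebbling, and this is reversed.

\subsection{Our Results}

We prove both directions of the correspondence in Section~\ref{sec:MC}, using
nothing beyond the definitions.

The simplification is in Theorem~\ref{thm:ref-peb}, where the refutation is left
as it is. We play the black game using only configurations that appear as
monomials in the refutation, and in every line we add up the coefficients of the
configurations that can be reached. If the configuration with one pebble on the
sink could not be reached, this sum would be $0$ in every line, whereas it is $1$
in the last one. A shortest way of reaching that configuration repeats no
monomial, and this bounds the time by the size. The normal form of \cite{JT26} is
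neither used nor reproved.

The ingredients of this argument have clear precedents. Linear functionals that
vanish on a proof are the \emph{designs} of NS lower bounds \cite{Bus98}.
Berkholz and Grohe \cite[Section~2.2]{BG15} showed that a design also bounds MC
degree if it vanishes on all multiples of the monomials on which it vanishes, and
our induction follows theirs. The indicator of the configurations reachable in
the reversible game is the design of \cite[Section~4.1]{dRMNPRV20}, and the idea
of bounding time by moving only among the monomials of a given refutation is used
for NS in \cite{dRMNR21}. Our contribution is to combine these ideas for the
black game, where the free removal of pebbles is exactly what the multiplication
of monomials requires. A related bound, for the negative width of negative
Resolution, appears in \cite{JT26b}.

For the converse, Theorem~\ref{thm:peb-ref}, we read the pebbling backwards as in
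\cite{JT26}, but we keep only the pebbles that are needed, as in the usual
backward chaining for Horn clauses. This gives the bound $ts$ even when every use
of an axiom is counted in the size.

\section{Preliminaries}

\subsection{Pebble Games}

Throughout, $G=(V,E)$ is a DAG with a unique sink $z$, and $\pred(v)$ is the set
of direct predecessors of $v$.

\begin{defi}[Black pebble game]
A \emph{configuration} is a set $P\subseteq V$. A \emph{move} either places a
pebble on a vertex $v\notin P$ with $\pred(v)\subseteq P$, leading to
$P\cup\{v\}$, or removes the pebble from any $v\in P$, leading to
$P\setminus\{v\}$. A \emph{black pebbling} of $G$ is a sequence of configurations
$P_0,\dots,P_t$, each obtained from the previous one by a move, with
$P_0=P_t=\emptyset$ and $z\in P_k$ for some $k$. Its \emph{time} is $t$ and its
\emph{space} is $\max_i|P_i|$. The least possible space is denoted by
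$\Black(G)$.
\end{defi}

Exactly $t/2$ of the moves are placements. If $G$ has more than one vertex, then
$z$ has a predecessor, and every pebbling has space at least $2$.

\subsection{Formulas and Polynomials}

We work over an arbitrary field $\mathbb F$, with one variable $x_v$ for each
$v\in V$. For $U\subseteq V$ let $m_U=\prod_{u\in U}x_u$, so that
$m_\emptyset=1$. The \emph{support} $\supp(m)$ of a monomial $m$ is the set of
vertices whose variables occur in $m$. Note that $|\supp(m)|\le\deg(m)$.

\begin{defi}[Pebbling formulas]
In its polynomial encoding, $\peb(G)$ consists of the \emph{pebbling axioms}
$A_v=m_{\pred(v)}(1-x_v)$ for $v\in V$ and the \emph{sink axiom} $x_z$. The
\emph{Boolean axioms} $x_v^2-x_v$ are also available.
\end{defi}

\subsection{Monomial Calculus}

\begin{defi}[MC refutations]
An \emph{MC refutation} of $\peb(G)$ is a sequence of polynomials, called lines,
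that ends with $1$. Every line is an axiom or follows from earlier lines $p,q$ by
one of the rules
\[
\frac{p\qquad q}{\alpha p+\beta q}\quad(\alpha,\beta\in\mathbb F),
\qquad\qquad
\frac{p}{x_v\,p}\quad(v\in V),
\]
where in the second rule $p$ must be a monomial or a monomial times an axiom.
\end{defi}

The \emph{degree} of a refutation is the largest degree of a line. Its
\emph{size} is the number of monomials in all lines, axioms included, counted
with repetitions. To measure \emph{variable space}, the lines are kept in a
memory from which they can be erased, the premises of a rule must be in memory
when it is applied, and we take the largest number of different variables in
memory at one time. The proofs below also apply if products are implicitly
multilinearized.

\section{Monomial Calculus and pebbling formulas}\label{sec:MC}

We begin with the translation of pebblings into refutations.

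\begin{thm}\label{thm:peb-ref}
If $G$ has a black pebbling with time $t$ and space $s\ge2$, then $\peb(G)$ has
an MC refutation with degree at most $s$ and size at most $ts$, whose variable
space equals its degree.
\end{thm}

\begin{proof}
Let $P_0,\dots,P_t$ be the pebbling and let $z\in P_k$. For $i=k,k-1,\dots,0$ we
derive a monomial $m_{Q_i}$ with $Q_i\subseteq P_i$ and $|Q_i|\le s-1$. We start
with the sink axiom, $Q_k=\{z\}$. Since $P_0=\emptyset$, we end with $1$.

Suppose that $m_Q$ has been derived for $Q=Q_i$. If $Q\subseteq P_{i-1}$, we set
$Q_{i-1}=Q$ and write nothing. Otherwise move $i$ places a pebble on some
$v\in Q$, and we let $Q_{i-1}$ be $R=(Q\setminus\{v\})\cup\pred(v)$. Then
$R\subseteq P_{i-1}=P_i\setminus\{v\}$, so $|R|\le s-1$, and
\[
m_R\;=\;m_R\,x_v+m_R\,(1-x_v)
   \;=\;m_Q\cdot m_{\pred(v)\setminus Q}\;+\;A_v\cdot m_{R\setminus\pred(v)}.
\]
We therefore derive $m_R$ by multiplying $m_Q$ by $a=|\pred(v)\setminus Q|$
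variables, multiplying $A_v$ by $b=|R\setminus\pred(v)|$ variables, and adding
the results. This step writes $a+1$ monomials and $b+1$ binomials. Since
$a+b\le|R|\le s-1$ and $b\le|Q|-1\le s-2$, its size is $a+2b+3\le 2s$.

There are at most $t/2$ such steps. The last one has $R=\emptyset$ and size
$3\le 2s-1$, which leaves room for the initial line $x_z$. Hence the total size
is at most $ts$. All lines of a step are multilinear in the at most $s$ variables
of the line $m_Rx_v$. This bounds the degree by $s$, and if we keep only $m_R$ in
memory after each step, the variable space equals the degree.
\end{proof}

\begin{obs}\label{obs:one}
The condition $s\ge2$ excludes only the graph with one vertex. There the
refutation $x_z,\ 1-x_z,\ 1$ has degree and variable space $1$. Its size is $4$,
and none of its lines can be avoided, while $ts=2$ for the shortest pebbling. The
count in \cite{JT26} does not charge for writing down a pebbling axiom, and with
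that convention the bound $ts$ holds for this graph too.
\end{obs}

We now come to the main direction.

\begin{thm}\label{thm:ref-peb}
If $\peb(G)$ has an MC refutation $\pi$ with degree $s$ and size $t$, then $G$
has a black pebbling with space at most $s$ and time at most $t$.
\end{thm}

\begin{proof}
Let $\mathcal S$ be the set of supports of the monomials occurring in $\pi$. It
has at most $t$ members, each with at most $s$ vertices, and it contains
$\emptyset=\supp(1)$. Call a configuration \emph{reachable} if some sequence of
moves leads to it from $\emptyset$ with all its configurations in $\mathcal S$.
It suffices to show that $\{z\}$ is reachable. Indeed, a shortest such sequence
repeats no configuration, so it has at most $|\mathcal S|-1$ moves, and removing
the pebble from $z$ completes the pebbling.

For a polynomial $p$ define
\[
L(p)=\text{the sum of the coefficients of the monomials of $p$ with reachable
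support.}
\]
The map $L$ is linear and $L(1)=1$. Assume that $\{z\}$ is not reachable. We show
by induction that $L(q)=0$ for every line $q$ of $\pi$, which is a contradiction
for the last line. Since a monomial times the sink axiom is again a monomial,
there are four cases.
\begin{enumerate}
\item \emph{$q$ is the sink axiom $x_z$.} Then $L(q)=0$ by assumption.

\item \emph{$q$ is a linear combination of earlier lines.} Then $L(q)=0$ by
linearity.

\item \emph{$q$ is a pebbling or Boolean axiom times a monomial (possibly $1$).}
Then $q=\pm(m-mx_v)$ for a monomial $m$ whose support $U$ satisfies
$\pred(v)\subseteq U$ or $v\in U$. The supports $U$ and $U\cup\{v\}$ lie in
$\mathcal S$, and either they are equal or each is one move away from the other.
So both are reachable or neither is, and $L(q)=0$.

\item \emph{$q=x_vm$, where the monomial $m$ is an earlier line.} Since $L(m)=0$,
the set $\supp(m)\in\mathcal S$ is not reachable. It is obtained from $\supp(q)$
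by removing at most one pebble, so $\supp(q)$ is not reachable either, and
$L(q)=0$.\qedhere
\end{enumerate}
\end{proof}

The configurations of this pebbling are supports of monomials of $\pi$, so its
space is also bounded by the variable space of $\pi$. Together with
Theorem~\ref{thm:peb-ref} and Observation~\ref{obs:one}, this recovers the two
exact characterizations of the black pebbling price in \cite{JT26}.

\begin{cor}
Over every field, the minimum degree and the minimum variable space of an MC
refutation of $\peb(G)$ are both equal to $\Black(G)$.
\end{cor}

\section{Conclusions and Open Questions}

The correspondence between Monomial Calculus and black pebbling follows from
comparing the rules of the two systems directly. A multiple of a pebbling axiom
corresponds to a placement that can be undone, the multiplication of a monomial
corresponds to a free removal, and linear combinations are absorbed by the
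linearity of $L$. The degree separations and size-degree tradeoffs that
\cite{JT26} derives from this correspondence thus no longer depend on a normal
form for refutations.

For degree and space bounded by $s$, the two theorems place the minimum
refutation size between the minimum pebbling time and $s$ times that value. The
factor $s$ comes from multiplying the axioms by one variable at a time. We have
not determined whether there are graphs for which it is necessary.

\end{document}
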